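\documentclass[11pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Not}[Th]{Notation}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ME}{\overline{\mathrm{ME}(X)}}
\newcommand{\Namp}{N_{\mathrm{amp}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\title[An explicit movable curve]{An explicit movable curve for the maximal
rationally connected fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sol\'a Conde and Toma proved that the foliation defined by the maximal
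rationally connected fibration of a uniruled manifold is ample on some movable
curve, whose class is interior to the movable cone, and is a term of the
Harder--Narasimhan filtration of the tangent bundle for that class. We give a
short proof. The curve is the image of the graph of a rational function, and
the filtration is identified by comparing two slopes.
\end{abstract}

\maketitle

\section{Introduction}

Rational curves on a complex projective manifold $X$ are closely tied to the
positivity of $T_X$. By work going back to Miyaoka \cite{Mi}, the positive part
of the Harder--Narasimhan filtration of $T_X$ for a polarization is a foliation
with rationally connected general leaves, see \cite{KST}. The largest foliation
with such leaves is given by the maximal rationally connected fibration (MRCF)
of Campana \cite{Ca1} and Koll\'ar, Miyaoka and Mori \cite{KMM}.

Sol\'a Conde and Toma showed that this foliation always occurs in a
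Harder--Narasimhan filtration, provided that polarizations are replaced by
movable classes \cite[Thm.~1.1]{ST}. Neumann treated surfaces independently
\cite{Ne}. The purpose of this note is to give a simpler proof of the theorem
of Sol\'a Conde and Toma. In its statement, $\Namp$ is the interior of the cone
of movable classes.

\begin{Th}\label{th:main}
Let $G\subset T_X$ be the foliation defined by the MRCF of a uniruled complex
projective manifold $X$. Then $X$ contains a reduced and irreducible movable
curve $C$, along which $G$ is a subbundle of $T_X$, such that
\begin{enumerate}
\item the class $\alpha=[C]$ lies in $\Namp$,
\item $G|_C$ is ample,
\item $G$ is a term of the Harder--Narasimhan filtration of $T_X$ for $\alpha$.
\end{enumerate}
\end{Th}

In \cite{ST} the curve is obtained from the deformation theory of combs.
Assertion (1) is proved there with positive currents and the duality theorem of
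\cite{BDPP}, and (2) with a relative Harder--Narasimhan filtration. For (3) a
foliation is descended to the base of an equidimensional model of the MRCF, and
the uniruledness criterion of Campana and Peternell \cite{CPe} is combined with
the theorem of Graber, Harris and Starr \cite{GHS}. This last step can now be
replaced by the algebraicity theorem of Campana and P\u aun \cite{CPa}, which
is itself a deep result and does not provide the curve.

Our proof uses none of these tools, and it needs no separate treatment of
rationally connected manifolds. Let $H$ be a very ample divisor, $n=\dim X$,
and let $\rho$ be the class of a very free rational curve in a fibre of the
MRCF. On such a curve $G$ is ample and $T_X/G$ is trivial. So for the classes
$H^{n-1}+\lambda\rho$ the slopes of $G$ grow with $\lambda$ while those of
$T_X/G$ stay bounded above, which gives (3). To find a curve on such a ray we
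take a family of these rational curves $t\mapsto e(b,t)$ whose points $e(b,0)$
trace out a complete intersection curve. Then $C$ is parametrized by
$$b\longmapsto e\big(b,h(b)^m\big)$$
for a suitable rational function $h$ and $m\gg0$.

Several of these ideas have precedents. The classes we use are, up to scale,
those of the combs in \cite{ST}. Neumann \cite{Ne} perturbs the class of a very
free curve by an ample class on rational surfaces, and Campana \cite{Ca2} makes
slopes positive by adding a large multiple of a class contracted by a
fibration. Moving a comb by linear equivalence in a ruled surface is a device
used by de Jong, He and Starr \cite{dJHS}.

\section{Preliminaries}

If $\dim X=1$, then $C=X=\P^1$ proves the theorem, so we assume $n\geq2$. We
recall the definitions and prove three standard lemmas.

\begin{Def}
A curve in $X$ is \emph{movable} if it is a reduced member of an irreducible
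algebraic family of curves which dominates $X$. The classes of such curves
generate a closed convex cone $\ME$ in the space $N_1(X)$ of real $1$-cycles
modulo numerical equivalence. Its elements are the \emph{movable classes}, and
$\Namp$ is its interior.
\end{Def}

\begin{Def}\label{def:HN}
For a movable class $\alpha$, the \emph{slope} of a torsion free sheaf
$E\neq0$ is $\mu_\alpha(E)=c_1(E)\cdot\alpha/\rank E$, and $E$ is
\emph{semistable} if no nonzero subsheaf has larger slope. The slopes of the
nonzero subsheaves of $E$ are bounded above, and $E$ has a unique filtration
whose successive quotients are torsion free and semistable with strictly
decreasing slopes (\cite{CPe}, \cite[Cor.~2.27]{GKP}). This is the
\emph{Harder--Narasimhan filtration}. It depends only on the ray of $\alpha$.
\end{Def}

\begin{Lem}\label{lem:mov}
There is a countable union $W$ of proper Zariski closed subsets of $X$ such
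that every integral curve not contained in $W$ is movable.
\end{Lem}

\begin{proof}
The Hilbert scheme of curves in $X$ has countably many irreducible components.
The curves of each component sweep out a closed subset of $X$. Let $W$ be the
union of those subsets which differ from $X$.
\end{proof}

\begin{Lem}\label{lem:int}
If $H$ is a very ample divisor, then $H^{n-1}+\ME\subset\Namp$.
\end{Lem}

\begin{proof}
The linear map $N^1(X)\to N_1(X)$, $A\mapsto A\cdot H^{n-2}$, is injective,
because $A\cdot H^{n-1}=A^2\cdot H^{n-2}=0$ implies $A=0$ by the Hodge index
theorem. The two spaces are dual, so it is an isomorphism. It sends very ample
classes to classes of movable curves, hence the ample cone onto an open subset
of $\ME$. Thus $H^{n-1}\in\Namp$. Finally, the interior of a convex cone is
stable under adding elements of the cone.
\end{proof}

We next turn to the MRCF. It is represented by a smooth proper morphism
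$\pi:X^\circ\to Z^\circ$ on a dense open subset of $X$, whose fibres are
rationally connected, and have positive dimension since $X$ is uniruled
\cite[IV.5]{Kol}. The foliation $G$ is the saturated subsheaf of $T_X$ which
extends $\ker d\pi$.

\begin{Not}
We put $Q=T_X/G$ and let $U\supset X^\circ$ be the open set where $Q$ is
locally free. Thus $G|_U$ is a subbundle of $T_U$, and $X\setminus U$ has
codimension at least two.
\end{Not}

\begin{Lem}\label{lem:family}
There is an irreducible open subset $M\subset\Hom(\P^1,U)$ such that $f^*G$ is
ample and $f^*Q$ is trivial for all $f\in M$, and the image of
$\ev:M\to X$, $f\mapsto f(0)$, is open and dense. The class $\rho=f_*[\P^1]$ is
independent of $f\in M$ and movable.
\end{Lem}

\begin{proof}
A fibre $Y$ of $\pi$, being rationally connected, admits a morphism
$f:\P^1\to Y$ with $f^*T_Y$ ample \cite[Cor.~4.17]{Deb}. Then $f^*G=f^*T_Y$ is
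ample and $f^*Q=f^*\pi^*T_{Z^\circ}$ is trivial. By semicontinuity these two
conditions define an open subset of $\Hom(\P^1,U)$. For every $f$ in it we have
$H^1(\P^1,f^*T_X(-1))=0$, so $\Hom(\P^1,U)$ and $\ev$ are smooth at $f$
\cite[II.3.5]{Kol}. Take for $M$ a connected component of this subset. The
class $\rho$ is constant on $M$, and it is movable by Lemma~\ref{lem:mov},
since $f(0)\notin W$ for some $f\in M$.
\end{proof}

\section{Movable curves and the foliation of the MRCF}

We fix a very ample divisor $H$, and $W$, $M$, $\rho$ as above. For
$\lambda\geq0$ we put
$$\alpha_\lambda=H^{n-1}+\lambda\rho .$$
These classes lie in $\Namp$ by Lemma~\ref{lem:int}.

\subsection{The filtration}

\begin{Prop}\label{prop:HN}
For all sufficiently large $\lambda$, the sheaf $G$ is a term of the
Harder--Narasimhan filtration of $T_X$ for $\alpha_\lambda$.
\end{Prop}

\begin{proof}
Let $(E,a)$ be either $(Q,0)$ or $(G^*,1)$. For every $f\in M$, the bundle
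$f^*E$ is a sum of line bundles of degree at most $-a$. A subsheaf
$E'\subset E$ of rank $r>0$ gives a nonzero morphism
$$(\det E')|_U\longrightarrow\textstyle\bigwedge^rE|_U,$$
defined first where $E'$ is locally free and then extended across codimension
two. Pull it back by some $f\in M$ such that it does not vanish at $f(0)$. This
gives $c_1(E')\cdot\rho\leq-ra$. Therefore
$$\mu_{\alpha_\lambda}(E')\leq c-a\lambda,$$
where $c\geq0$ is an upper bound for the $H^{n-1}$-slopes of the subsheaves of
$Q$ and of $G^*$.

So the nonzero subsheaves of $Q$ have $\alpha_\lambda$-slope at most $c$ and,
by duality, the nonzero torsion free quotients of $G$ have
$\alpha_\lambda$-slope at least $\lambda-c$. Consider the Harder--Narasimhan
filtration of $G$, followed by the preimage in $T_X$ of that of $Q$. Its
quotients are torsion free and semistable, and for $\lambda>2c$ their slopes
decrease strictly. It is then the Harder--Narasimhan filtration of $T_X$.
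\end{proof}

\subsection{The curve}

\begin{Prop}\label{prop:curve}
There are arbitrarily large $\lambda$ for which a positive multiple of
$\alpha_\lambda$ is the class of an integral movable curve $C\subset U$ with
$G|_C$ ample.
\end{Prop}

\begin{proof}
\emph{Step 1: a ruled surface.}
Choose a point $x\in\ev(M)\setminus W$. By Bertini's theorem, $n-1$ general
members of $|H|$ through $x$ cut out a smooth connected curve $D\subset U$. As
$D$ meets the open set $\ev(M)$, some integral curve in $M$ dominates $D$ under
$\ev$. Let $B$ be its smooth projective model, $g:B\to D$ the induced
surjection, and $d=\deg g$. Choose a finite set $\Delta\subset B$ containing
$g^{-1}(x)$ such that the rational map $B\dashrightarrow M$ is defined on the
affine curve $B^\circ=B\setminus\Delta$. We obtain a morphism
$$e:B^\circ\times\P^1\to U,\qquad e(b,\cdot)\in M,\qquad e(b,0)=g(b).$$
Blowing up points of $B\times\P^1$ over $\Delta$, we extend $e$ to a morphism
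$q$ on a smooth projective surface:
$$\xymatrix{S\ar[r]^q\ar[d]_p&X\\B}$$
Put $S^\circ=p^{-1}(B^\circ)=B^\circ\times\P^1$. Let $\sigma\subset S$ be the
closure of $B^\circ\times\{0\}$ and let $F$ be a general fibre of $p$. Then
$q=g\circ p$ on $\sigma$, so that
$$q(\sigma)=D,\qquad q_*[\sigma]=dH^{n-1},\qquad q_*[F]=\rho .$$

\emph{Step 2: a graph.}
Let $t$ be the coordinate of $\P^1$, and let $h$ be a nonconstant rational
function on $B$ which vanishes at every point of $\Delta$. Its divisor of poles
$P$ is supported in $B^\circ$ and has degree $k>0$. We regard $t$ and $h$ as
rational functions on $S$. Let $m$ be a positive integer such that
$m>\ord_\Theta(t)$ for each of the finitely many components $\Theta$ of
$p^{-1}(\Delta)$. Let $\Gamma\subset S$ be the closure of the graph
$\{t=h^m\}\subset S^\circ$. It is a section of $p$.

Consider the rational function
$$u=1-\frac{h^m}{t}.$$
By the choice of $m$, it equals $1$ at the general point of every $\Theta$. So
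no $\Theta$ occurs in its divisor, which can therefore be read off on
$S^\circ$:
\begin{equation}\label{eq:div}
\divi(u)=\Gamma-\sigma-m\,p^*P .
\end{equation}
In particular $u$ is regular at every point of $p^{-1}(\Delta)\setminus\sigma$,
and thus takes the value $1$ there. Such a point cannot lie on the zero divisor
$\Gamma$ of $u$. Hence
\begin{equation}\label{eq:meet}
\Gamma\cap p^{-1}(\Delta)\subset\sigma .
\end{equation}

Let $C=q(\Gamma)$, with its reduced structure. By \eqref{eq:div}, $\Gamma$ is
numerically equivalent to $\sigma+mkF$, so
$$q_*[\Gamma]=dH^{n-1}+mk\rho=d\,\alpha_{mk/d}\neq0 .$$
Thus $C$ is an integral curve, $\Gamma\to C$ is finite, and $[C]$ is a positive
multiple of $\alpha_{mk/d}$. By \eqref{eq:meet} we have
$C\subset e(S^\circ)\cup D\subset U$. Also by \eqref{eq:meet}, $C$ contains
$g(\Delta)$ and hence the point $x\notin W$. So $C$ is movable by
Lemma~\ref{lem:mov}.

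\emph{Step 3: ampleness.}
On every fibre of $S^\circ\to B^\circ$, the bundle $q^*G(-\sigma)$ is globally
generated and has $H^1=0$. As $B^\circ$ is affine, cohomology and base change
show that it is generated on $S^\circ$ by finitely many sections. These extend
to $S$ with poles of some finite order $\ell$ along $p^*\Delta$. So for
$L=\cO_S(\sigma-\ell\,p^*\Delta)$ we get a morphism
$$L^{\oplus N}\longrightarrow q^*G$$
which is surjective on $S^\circ$. The line bundle $L$ does not depend on $m$
and $L\cdot F=1$, so
$$L\cdot\Gamma=L\cdot\sigma+mk>0\qquad\text{for }m\gg0 .$$

Now $q^*G|_\Gamma$ is locally free, since $C\subset U$. If $E$ is a quotient
bundle of it of rank $r>0$, then $L^{\oplus N}|_\Gamma\to E$ is generically
surjective. So there is a nonzero morphism $L^{\otimes r}|_\Gamma\to\det E$,
and $\deg E>0$. By Hartshorne's criterion, a vector bundle on a smooth complex
projective curve is ample if all its nonzero quotient bundles have positive
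degree \cite[Thm.~6.4.15]{Laz}. Hence $q^*G|_\Gamma$ is ample. Since
$\Gamma\to C$ is finite and surjective, $G|_C$ is ample too. This holds for all
large $m$, and $\lambda=mk/d$ tends to infinity with $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $C$ as in Proposition~\ref{prop:curve}, with $\lambda$ large enough for
Proposition~\ref{prop:HN}. Then (2) holds. So do (1) and (3), because they hold
for $\alpha_\lambda$ and depend only on its ray.
\end{proof}

\subsection{Comments on surfaces and on maximality}

In dimension two we recover the following result of \cite{ST}, see also
\cite{Ne}.

\begin{Cor}
If $X$ is a surface, the curve $C$ of Theorem~\ref{th:main} can be taken to be
an ample divisor.
\end{Cor}

\begin{proof}
The movable class $\rho$ is nef, so $H+\lambda\rho$ is ample.
\end{proof}

\begin{Rem}
The argument of \cite{ST} has two features which are not part of the theorem
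stated there. It works with a smooth curve, whereas ours may be singular. It
also identifies $G$ with the last term $T^+$ of the filtration whose successive
quotient has positive slope. This identification holds for our class as well,
but here we do rely on a deeper result. The proof of
Proposition~\ref{prop:HN} gives $G\subset T^+$. By \cite[Thm.~1.1]{CPa} the
foliation $T^+$, having positive minimal slope, is algebraic with rationally
connected general leaves. So $T^+\subset G$ by the maximality of the MRCF.
\end{Rem}

Maximality played no role in the proof of Theorem~\ref{th:main}. The theorem
therefore holds for the foliation of any smooth proper morphism
$X^\circ\to Z^\circ$, defined on a dense open subset of $X$, with rationally
connected fibres of positive dimension. It does not hold for all foliations
with rationally connected leaves.

\begin{Ex}
The lines through a point of $\P^2$ define a foliation of rank one with
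rational leaves. It is not a term of any Harder--Narasimhan filtration of
$T_{\P^2}$, since this bundle is stable for every nonzero movable class. Here
Lemma~\ref{lem:family} fails, because all these lines leave $U$.
\end{Ex}

\end{document}
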